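\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sparse additive sets and quasirandom Cayley hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop higher-order quasirandomness for subsets of finite abelian groups with no assumption on their density and no pseudorandom majorant. For every set $A$, the relative order-$d$ discrepancies of its Cayley $k$-graphs are polynomially equivalent for all $k\geq 2d$. In this range they are governed by the same obstructions as the Gowers $U^{d+1}$-norm of bounded functions. The threshold $2d$ is sharp. As an application we prove an Alon--Roichman theorem of order $d$: in any abelian group of size $N$, $O((\log N)^d)$ random generators give a Cayley $k$-graph that is quasirandom of order $d$ for $k\geq 2d$. This number of generators is optimal.
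\end{abstract}

\section{Introduction}

Chung, Graham and Wilson~\cite{CGW} showed that many properties of random graphs are equivalent to one another. Their errors are measured against the number of all possible edges, so the theory concerns dense objects. For a sparse object one has to measure errors against the number of edges actually present, and then many of the equivalences break down. In this paper we determine when a higher-order theory survives for sparse hypergraphs built from additive sets.

\subsubsection*{Dense Cayley hypergraphs}

Let $G$ be a finite additive group of size $N$, and let $A\subseteq G$ have density $\delta>0$. The edges of the \emph{Cayley $k$-graph} $\Gamma^{(k)}_A$ are the tuples $\xbf\in G^k$ whose sum lies in $A$. For $1\leq d<k$, its \emph{$d$-discrepancy} is
$$\disc_d\big(\Gamma^{(k)}_A\big)=\max_{S_B\subseteq G^B}\bigg|\Exp_{\xbf\in G^k}\big(A(x_1+\dots+x_k)-\delta\big)\prod_{B\in\binom{[k]}{d}}S_B(\xbf_B)\bigg|,$$
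where sets are identified with their indicator functions.

Castro-Silva~\cite{CS} proved that, for every $k\geq d+1$, this quantity is polynomially related to the Gowers norm $\|A-\delta\|_{U^{d+1}}$. The case $d=1$ is due to Aigner-Horev and H\`an~\cite{AH}. Thus quasirandomness of order $d$ does not depend on the edge size $k$. By the inverse theorems for the Gowers norms~\cite{GTZ,TZ}, it amounts to equidistribution of $A$ against polynomial phases (in $\F_p^n$) or nilsequences (in cyclic groups) of degree $d$.

\subsubsection*{Sparse Cayley graphs}

We call $\Gamma^{(k)}_A$ \emph{relatively $\eps$-quasirandom of order $d$} if $\disc_d(\Gamma^{(k)}_A)\leq\eps\delta$. This notion is meaningful however small $A$ is.

In order one it is well understood. Kohayakawa, R\"odl and Schacht~\cite{KRS} showed that it is equivalent to smallness of the normalized Fourier coefficients of $A$; Conlon and Zhao~\cite{CZ} extended the corresponding spectral statement to all finite groups. Alon and Roichman~\cite{AR} showed that $O(\log N)$ random elements give a set with this property. See~\cite{CL} for recent work on independent sets in sparse random Cayley hypergraphs.

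In higher order the Gowers norms stop being useful. Counting only the cubes whose first side is zero gives
$$\|A/\delta-1\|_{U^{d+1}}^{2^{d+1}}\geq N^{-1}(1/\delta-1)^{2^d},$$
so no set of density much below $N^{-1/2^d}$ is uniform in the relative sense. The usual inverse theorems for sparse sets assume a pseudorandom majorant, as in~\cite{DK}. Bri\"et and Rao~\cite{BR} began the study of Alon--Roichman theorems for hypergraphs, in a related model. Their bounds, and those of Bri\"et and Gopi~\cite{BG}, require a power of $N$ generators.

\subsubsection*{Our results: removing the density assumption}

Our first result is that independence of the edge size persists for arbitrary sets, but only from $k=2d$ onwards.

\begin{thm}\label{thm:main}
Let $d\geq1$ be an integer.
\begin{itemize}
\item[$(i)$] For all $k,\ell\geq2d$ there is $c=c(k,\ell,d)>0$ such that the following holds for every nonempty subset $A$ of a finite additive group. If $\Gamma^{(k)}_A$ is relatively $\eps$-quasirandom of order $d$, then $\Gamma^{(\ell)}_A$ is relatively $(\eps^c/c)$-quasirandom of order $d$.
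\item[$(ii)$] If $d\geq2$, there are sets $A_n\subseteq G_n$ such that $\Gamma^{(k)}_{A_n}$ is relatively $o(1)$-quasirandom of order $d$ for every fixed $k\geq2d$, but for no $k$ with $d<k<2d$.
\end{itemize}
\end{thm}

We then identify the common notion of quasirandomness in the range $k\geq2d$. We show that any inverse theorem for the $U^{d+1}$-norm of \emph{bounded} functions gives an inverse theorem for the relative discrepancy of \emph{arbitrary} sets (Theorem~\ref{thm:transfer}). This leads to the following statement, made precise in Theorem~\ref{thm:equiv}.

\begin{thm}[Sparse Equivalence Theorem, informal]\label{thm:informal}
Fix $k,\ell\geq2d$. For nonempty sets $A\subseteq G$ of any density, the following are polynomially equivalent:
\begin{itemize}
\item[$(i)$] $\Gamma^{(k)}_A$ is relatively quasirandom of order $d$.
\item[$(ii)$] $\Gamma^{(\ell)}_A$ is relatively quasirandom of order $d$.
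\item[$(iii)$] The event $x_1+\dots+x_k\in A$ is nearly independent of any list of conditions on the sums of at most $d$ of the variables.
\end{itemize}
If $G=\F_p^n$ with $p>d$, they are also equivalent, with quasipolynomial bounds, to:
\begin{itemize}
\item[$(iv)$] Every polynomial of degree at most $d$ has nearly the same distribution on $A$ as on $G$.
\end{itemize}
\end{thm}

One can read this in terms of bounded collusion protocols~\cite{KMS}. Split an element of $\F_p^n$ into $2d$ random additive shares, and let each message of a protocol depend on the previous messages and on at most $d$ shares. Then any distribution of the element that fools polynomials of degree $d$ fools all such protocols of bounded cost.

Our last result is an Alon--Roichman theorem of every order. Its proof is elementary and uses no deep inverse theorem.

\begin{thm}\label{thm:random}
For $d\geq1$ and $k\geq2d$ there is a constant $C$ with the following property. Let $G$ be an additive group of size $N\geq2$, let $\eps\in(0,1)$, and let $A$ be a uniformly random subset of $G$ of size
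$$m\geq(2/\eps)^C(\log N)^d.$$
Then $\Gamma^{(k)}_A$ is relatively $\eps$-quasirandom of order $d$ with probability at least $1-1/N$.
\end{thm}

The power of the logarithm cannot be lowered, even for non-random sets (Example~\ref{ex:poly}).

We do not settle the behaviour of random sets when $d<k<2d$. The case $k=d+1$ would give the multidimensional Szemer\'edi theorem with few random differences. Theorem~\ref{thm:main}$(ii)$ shows that in this range there are new obstructions, which the dense theory does not see.

\section{Preliminaries: notions of quasirandomness}

\subsection{Basic definitions and notation}

Throughout, $G$ is a finite additive group of size $N\geq2$. A function is \emph{$1$-bounded} if it takes complex values of modulus at most $1$. For $\xbf\in G^k$ and $B\subseteq[k]$ we write $\xbf_B=(x_i)_{i\in B}$, and $\Sigma$ denotes the sum of the entries of a tuple. We set
$$\T^hf(x)=f(x+h),\qquad \Delta_hf=\T^hf\cdot\overline f,\qquad \|f\|_{U^s}^{2^s}=\Exp_{x,h_1,\dots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}f(x),$$
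and $e_p(t)=e^{2\pi it/p}$.

We write $X\lesssim Y$ if $X\leq Y^c/c$ for some $c>0$ depending only on the integer parameters $k,\ell,d$. Two quantities are \emph{polynomially equivalent} if this holds in both directions. The constants never depend on the group or on the density of a set.

\subsection{Relative discrepancy}

\begin{definition}[Products of order $d$]
A function on $G^k$ is a \emph{product of order $d$} if it is a product of $1$-bounded functions, each depending on at most $d$ of the $k$ variables.
\end{definition}

If $F$ is a product of order $d$ in $k\geq d+1$ variables, then
\begin{equation}\label{eq:gcs}
\big|\Exp_{\xbf}g(\Sigma\xbf)F(\xbf)\big|\leq\|g\|_{U^{d+1}}\qquad\text{for all }g:G\to\C.
\end{equation}
This standard bound follows by fixing all but $d+1$ variables and applying the Gowers--Cauchy--Schwarz inequality; see~\cite[Section~3]{CS}.

\begin{definition}[Relative discrepancy]
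Let $\mu:G\to[0,\infty)$ have mean $1$. For $F:G^k\to\C$ put
$$\Lambda(F)=\Exp_{\xbf\in G^k}\big(\mu(\Sigma\xbf)-1\big)F(\xbf).$$
Let $D_{k,d}=D_{k,d}(\mu)$ be the maximum of $|\Lambda(F)|$ over all products $F$ of order $d$ in $k$ variables.
\end{definition}

Our arguments apply to every such $\mu$, with no upper bound on its values. For a set $A$ we take $\mu=A/\delta$. A $1$-bounded function is a combination of four $[0,1]$-valued functions with coefficients $\pm1,\pm i$, and each of these is an average of indicator functions. Hence
\begin{equation}\label{eq:compare}
\delta^{-1}\disc_d\big(\Gamma^{(k)}_A\big)\leq D_{k,d}\leq4^{\binom kd}\delta^{-1}\disc_d\big(\Gamma^{(k)}_A\big).
\end{equation}

We will often \emph{fix variables}. Suppose $|\Lambda(F)|\geq\eps$ and $S\subsetneq[k]$. For some value of $\xbf_S$, the average over the remaining variables has modulus at least $\eps$. That average involves a translate of $\mu$, and we restore $\mu$ by translating one remaining variable. The result is a function $F'$ of $k-|S|$ variables with $|\Lambda(F')|\geq\eps$. In particular the first of the following inequalities holds; the second is immediate:
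\begin{equation}\label{eq:mono}
D_{k+1,d}\leq D_{k,d},\qquad D_{k,d-1}\leq D_{k,d}.
\end{equation}

\subsection{Examples to keep in mind}

\begin{ex}[Order one]\label{ex:one}
For every $k\geq2$ we have $D_{k,1}=\max_{\chi\neq1}|\widehat\mu(\chi)|$. The upper bound follows from Fourier expansion, Cauchy--Schwarz and Parseval. For the lower bound, take all $k$ factors to be the same character.
\end{ex}

\begin{ex}[Polynomials]\label{ex:poly}
If $P:\F_p^n\to\F_p$ has degree at most $d$, then each monomial of $P(x_1+\dots+x_k)$ involves at most $d$ of the vectors $x_i$. So $e_p(P(\Sigma\xbf))$ is a product of order $d$, and
\begin{equation}\label{eq:poly}
\big|\Exp(\mu-1)e_p(P)\big|\leq D_{k,d}.
\end{equation}
If $A\subseteq\F_2^n$ has fewer than $\binom nd$ elements, some nonzero multilinear polynomial of degree at most $d$ vanishes on it. Such a polynomial is nonzero on at least a $2^{-d}$ fraction of $\F_2^n$. Thus $D_{k,d}\geq2^{1-d}$ for every $k>d$, and Theorem~\ref{thm:random} is optimal. A similar interpolation argument appears in~\cite{BR}.
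\end{ex}

\begin{ex}[The diagonal]\label{ex:diag}
Let $K=\F_{p^n}$, let $G=K^*\times K$, and let $A=\{(t,t):t\in K^*\}$. For $n=1$ this is Ruzsa's Sidon set~\cite{Ruz}. Suppose $d<k<2d$, and write
$$x_j=(y_j,z_j),\qquad Y=y_1\cdots y_k,\qquad Z=z_1+\dots+z_k,\qquad s=(y_1\cdots y_{k-d})^{-1}.$$
For a nontrivial additive character $\chi$ of $K$, consider
$$F(\xbf)=\chi(y_{k-d+1}\cdots y_k)\prod_{j=1}^k\chi(-sz_j)=\chi\big(s(Y-Z)\big).$$
Since $k-d+1\leq d$, this is a product of order $d$. It equals $1$ on every edge of $\Gamma^{(k)}_A$, and its mean on $G^k$ is $0$. Hence $D_{k,d}\geq1$.

We show in Section~\ref{sec:sharp} that nevertheless $D_{2d,d}\to0$ as $n\to\infty$, if $p>d$. The use of a linear relation between characters is in the spirit of Ledrappier's example in ergodic theory~\cite{Led} and of the constructions in~\cite{BL}.
\end{ex}

\section{Sparse sets and their Cayley hypergraphs}

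The proof in~\cite{CS} uses Cauchy--Schwarz in a way that duplicates the indicator of $A$, which one cannot afford when $A$ is sparse. We apply Cauchy--Schwarz only in directions that preserve the sum $\Sigma\xbf$, so that $\mu$ always appears exactly once. The remaining function will have lower order, and induction will let us replace $\mu$ by $1$.

\subsection{From sparse averages to dense averages}

For $S\subseteq[k]$, let $H_S$ be the group of tuples $\vbf\in G^k$ that are supported on $S$ and have sum zero. The next lemma also uses the device of replacing a function by a dual function, which appears in~\cite{CS} and is called stashing in~\cite{ManCS}.

\begin{lem}\label{lem:key}
Let $B\subsetneq[k]$ and $S\subseteq[k]$. Let $u:G^B\to\C$ and $F_0,F_1:G^k\to\C$ be $1$-bounded, with $F_0$ not depending on $\xbf_S$. Suppose that $|\Lambda(uF_0F_1)|\geq\eps$. Then there is a $1$-bounded $u^*:G^B\to\C$ such that
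\begin{equation}\label{eq:dual}
\Lambda(wF_0F_1)=2\Exp\big[w\,\overline{u^*}\big]\qquad\text{for all }w:G^B\to\C,
\end{equation}
and such that $F^*=u^*F_1$ satisfies at least one of the following:
\begin{itemize}
\item[$(a)$] $|\Lambda(\Delta_\vbf F^*)|\geq\eps^4/16$ for some $\vbf\in H_S$;
\item[$(b)$] $\Exp_{\vbf\in H_S}\Exp_{\xbf\in G^k}\Delta_\vbf F^*(\xbf)\geq\eps^4/32$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g(\xbf_B)$ be the average of $(\mu(\Sigma\xbf)-1)F_0(\xbf)F_1(\xbf)$ over the variables outside $B$. Since $B\neq[k]$, the sum $\Sigma\xbf$ is uniformly distributed for each fixed $\xbf_B$, and so $|g|\leq2$. Put $u^*=\overline g/2$. Then~\eqref{eq:dual} holds. Also $\eps\leq|\Exp ug|\leq\|g\|_2$, so
$$\Lambda(F_0F^*)=\tfrac12\|g\|_2^2\geq\eps^2/2.$$

Let $\nu(\xbf)=(\mu(\Sigma\xbf)+1)/2$. This function has mean $1$ and bounds $|\mu(\Sigma\xbf)-1|/2$. Both $\mu(\Sigma\xbf)$ and $F_0$ are invariant under $H_S$, so we may replace $F^*$ by its average over $H_S$ in $\Lambda(F_0F^*)$. By Cauchy--Schwarz,
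\begin{align*}
\frac{\eps^4}{16}&\leq\Exp_\xbf\nu(\xbf)\big|\Exp_{\vbf\in H_S}F^*(\xbf+\vbf)\big|^2
=\Exp_{\vbf}\Exp_\xbf\nu(\xbf)\Delta_\vbf F^*(\xbf)\\
&=\Exp_\vbf\Exp_\xbf\Delta_\vbf F^*(\xbf)+\tfrac12\Exp_\vbf\Lambda(\Delta_\vbf F^*).
\end{align*}
The first term on the last line is real and nonnegative. If $(a)$ fails, the second has modulus at most $\eps^4/32$, and $(b)$ follows.
\end{proof}

\subsection{Proof that the edge size can be changed}

The next lemma splits one variable into two.

\begin{lem}\label{lem:split}
Let $d\geq2$ and $k\geq d+2$, and put $M=\binom{k-1}{d-1}$. Then
$$\max\{D_{k+1,d},\,D_{k-2,d-1}\}\geq(D_{k,d}/3)^{4^M}.$$
\end{lem}

\begin{proof}
Put $\eps_0=D_{k,d}\leq2$ and $\eps_{i+1}=\eps_i^4/16$. This sequence is non-increasing, and $\eps_M\geq(\eps_0/3)^{4^M}$. We assume $D_{k-2,d-1}<\eps_M$ and prove $D_{k+1,d}\geq\eps_M$.

Choose $F=\prod_{|B|=d}u_B(\xbf_B)$ with $|\Lambda(F)|=\eps_0$. For a $d$-set $B$ containing $1$, call a function $w$ on $G^B$ \emph{split} if
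$$w(\xbf_B)=\Exp_{y+y'=x_1}W\big(y,y',\xbf_{B\setminus\{1\}}\big),$$
where $W$ is a product of order $d$ in these $d+1$ variables. We will replace the $M$ factors $u_B$ with $1\in B$ by split functions one at a time, so that $|\Lambda(F)|\geq\eps_i$ after $i$ replacements.

Suppose that $i<M$ replacements have been made, and that $u_B$ is next. Choose $j\notin B$ and put $S=\{1,j\}$. Apply Lemma~\ref{lem:key} with $u=u_B$, with $F_0$ the product of the factors whose index sets avoid $S$, and with $F_1$ the product of the other factors.

Every factor of $F^*$ has an index set meeting $S$. So, once $x_1$ and $x_j$ are fixed, $\Delta_\vbf F^*$ is a product of order $d-1$ in $k-2$ variables. Therefore
$$|\Lambda(\Delta_\vbf F^*)|\leq D_{k-2,d-1}<\eps_{i+1},$$
and alternative $(b)$ must hold.

In $(b)$, write $v_1=y'$, $v_j=-y'$ and $x_1=y$. Fix the variables $x_r$ with $r\notin B$ so that the average still has modulus at least $\eps_i^4/32$. The variables that remain are $y$, $y'$ and $\xbf_{B\setminus\{1\}}$. The factor $u^*$ contributes
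$$u^*\big(y+y',\xbf_{B\setminus\{1\}}\big)\,\overline{u^*\big(y,\xbf_{B\setminus\{1\}}\big)},$$
and the second term here does not depend on $y'$. Every other factor has an index set that misses an element of $B$, so it omits $y$ or one of the variables in $\xbf_{B\setminus\{1\}}$. Hence
$$\Big|\Exp\,u^*\big(y+y',\xbf_{B\setminus\{1\}}\big)\,\overline{W\big(y,y',\xbf_{B\setminus\{1\}}\big)}\Big|\geq\eps_i^4/32$$
for some product $W$ of order $d$. If $w$ is the split function defined by $W$, then~\eqref{eq:dual} gives $|\Lambda(wF_0F_1)|\geq\eps_{i+1}$. This completes the replacement.

After $M$ replacements, substitute $x_1=y+y'$ with $y$ and $y'$ independent and uniform. Each split factor can be written as
$$w_B\big(y+y',\xbf_{B\setminus\{1\}}\big)=\Exp_{t\in G}W_B\big(y+t,\,y'-t,\,\xbf_{B\setminus\{1\}}\big).$$
Thus $F$ becomes an average of products of order $d$ in the $k+1$ variables $y,y',x_2,\dots,x_k$. It follows that $D_{k+1,d}\geq\eps_M$.
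\end{proof}

\begin{thm}[Theorem~\ref{thm:main}$(i)$ restated]\label{thm:edge}
For all $k,\ell\geq2d$ we have $D_{k,d}\lesssim D_{\ell,d}$.
\end{thm}

\begin{proof}
We use induction on $d$, the case $d=1$ being Example~\ref{ex:one}. Let $d\geq2$. By~\eqref{eq:mono} it suffices to prove $D_{k,d}\lesssim D_{k+1,d}$ for each $k\geq2d$. Since $k-2\geq2(d-1)$, the induction hypothesis gives
$$D_{k-2,d-1}\lesssim D_{k+1,d-1}\leq D_{k+1,d}.$$
Now apply Lemma~\ref{lem:split}. The statement for sets follows from~\eqref{eq:compare}.
\end{proof}

\section{The Equivalence Theorem for sparse Cayley hypergraphs}

\subsection{Transferring inverse theorems}

We first describe what a dense inverse theorem provides.

\begin{definition}[Obstruction families]
Let $\omega:(0,1]\to(0,1]$ satisfy $\omega(\alpha)\leq\alpha$, and let $\eta>0$. Let $\Psi$ be a set of $1$-bounded functions on $G$ that is closed under translation and conjugation. We call $\Psi$ an \emph{$(\omega,\eta)$-obstruction family of degree $d$} if, for every $\alpha\in[\eta,1]$ and every $1$-bounded $g$ with $\|g\|_{U^{d+1}}\geq\alpha$, some $\psi\in\Psi$ satisfies $|\Exp g\psi|\geq\omega(\alpha)$.

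A \emph{$\Psi$-product} is a product of functions $\psi(\Sigma\xbf_B)$ with $\psi\in\Psi$ and $1\leq|B|\leq d$. Its \emph{length} is the number of factors.
\end{definition}

\begin{thm}[Transference]\label{thm:transfer}
For $k\geq2d$ there are constants $C$ and $R$, depending only on $k$ and $d$, with the following property. Given $\eps\in(0,1)$ and $\omega$, put
$$\eps_0=(\eps/2)^C,\qquad\eps_{i+1}=\omega(\eps_i^4/32),\qquad\eta=\eps_R.$$
Let $\Psi$ be an $(\omega,\eta)$-obstruction family of degree $d$, and suppose $D_{k,d}(\mu)\geq\eps$. Then there is a $\Psi$-product $V$ in $k$ variables, of length at most $2^R$, with $|\Lambda(V)|\geq\eta$. Moreover, there are $\psi_1,\dots,\psi_r\in\Psi$ with $r\leq2^R$ and
\begin{equation}\label{eq:transfer}
\big|\Exp(\mu-1)\psi_1\cdots\psi_r\big|\geq\eta.
\end{equation}
\end{thm}

\begin{proof}
Put $k_j=k+j(d+1)$ for $0\leq j\leq d$, and $R=\sum_{j=1}^d\binom{k_j}{j}$. A \emph{$j$-test} is a function of $k_j$ variables that is a $\Psi$-product times a product of order $j$. By Theorem~\ref{thm:edge}, we can choose $C$ so that $D_{k_d,d}\geq\eps_0$. Thus some $d$-test, with empty $\Psi$-product, has $|\Lambda|\geq\eps_0$.

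We will turn a $j$-test into a $(j-1)$-test in at most $\binom{k_j}{j}$ steps. Each step changes the lower bound on $|\Lambda|$ from $\eps_i$ to $\eps_{i+1}$, and changes the length of the $\Psi$-product from $r$ to at most $2r+1$. After at most $R$ steps in total we reach a $0$-test, which is a $\Psi$-product times a constant of modulus at most $1$. This proves the first assertion, and fixing all but one variable then gives~\eqref{eq:transfer}.

During the conversion, the current function has the form
$$F=V\cdot L\cdot\prod_{B\in\mathcal B}u_B(\xbf_B),\qquad|\Lambda(F)|\geq\eps_i.$$
Here $V$ is a $\Psi$-product, $L$ is a product of order $j-1$, and $\mathcal B$ is a family of $j$-subsets of $[k_j]$. If $\mathcal B$ is empty, we fix $d+1$ variables and obtain a $(j-1)$-test at no cost.

Otherwise choose $B\in\mathcal B$ and a set $S\supseteq B$ of size $d+1$. Apply Lemma~\ref{lem:key} with $u=u_B$. Let $F_0$ consist of those factors of $L$ and those $u_{B'}$ whose index sets avoid $S$. Let $F_1$ consist of all other factors, including the whole of $V$.

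\medskip
\emph{Case $(a)$.} Fix $\xbf_S$ in $\Delta_\vbf F^*$. The function $\Delta_\vbf V$ becomes a constant times a $\Psi$-product of at most twice the length of $V$. Every other factor has an index set meeting $S$, so it now depends on at most $j-1$ variables. We obtain a $(j-1)$-test with $|\Lambda|\geq\eps_i^4/16\geq\eps_{i+1}$, and the conversion is finished.

\medskip
\emph{Case $(b)$.} Put $\alpha=\eps_i^4/32$, and note that $\alpha\geq\eps_{i+1}\geq\eta$. Let $\zbf$ denote the variables outside $S$, and define
$$g_\zbf(t)=\Exp_{\Sigma\xbf_S=t}F^*(\xbf_S,\zbf).$$
Alternative $(b)$ says that $\Exp_\zbf\|g_\zbf\|_2^2\geq\alpha$. Fix $\zbf$ with $\|g_\zbf\|_2^2\geq\alpha$. Since $F^*(\cdot,\zbf)$ is a product of order $d$ in $d+1$ variables,~\eqref{eq:gcs} gives
$$\alpha\leq\Exp_{\xbf_S}\overline{g_\zbf(\Sigma\xbf_S)}\,F^*(\xbf_S,\zbf)\leq\|g_\zbf\|_{U^{d+1}}.$$
As $g_\zbf$ is $1$-bounded, there is $\psi\in\Psi$ such that
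$$\big|\Exp_{\xbf_S}\psi(\Sigma\xbf_S)F^*(\xbf_S,\zbf)\big|=|\Exp g_\zbf\psi|\geq\eps_{i+1}.$$

Now fix $\xbf_{S\setminus B}$ so that this lower bound persists. The factors of $L$, and the $u_{B'}$ with $B'\neq B$, restrict to functions of at most $j-1$ of the variables $\xbf_B$. We conclude that $|\Exp u^*\,\overline w|\geq\eps_{i+1}$ for some $w=V'L'$ on $G^B$. Here $L'$ is a product of order $j-1$, and $V'$ is a $\Psi$-product whose length exceeds that of $V$ by at most one.

By~\eqref{eq:dual}, replacing $u_B$ by $w$ leaves $|\Lambda(F)|\geq\eps_{i+1}$. We absorb $V'$ into $V$ and $L'$ into $L$, and remove $B$ from $\mathcal B$.
\end{proof}

\subsection{A small family of obstructions}

To treat all groups with polynomial bounds, we use a soft inverse theorem. It does not describe the obstructions, but it bounds their number. Sampling each of $d$ variables from a small-bias set is an idea from the construction of pseudorandom generators for polynomials~\cite{BV}.

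\begin{lem}\label{lem:few}
Let $\omega_d(\alpha)=2(\alpha/2)^{2^d}$. For every $\eta\in(0,1)$, the group $G$ has an $(\omega_d,\eta)$-obstruction family $\Psi$ of degree $d$ with
$$\log|\Psi|\leq(2/\eta)^{O_d(1)}(\log N)^d.$$
\end{lem}

\begin{proof}
We use induction on $d$, starting with $\Psi=\{1\}$ for $d=0$. For a $1$-bounded function $g$, define $\rho_g:G^d\to\C$ by
$$\rho_g(t_1,\dots,t_d)=\Exp_x\Delta_{t_1}\cdots\Delta_{t_d}g(x).$$
Expanding the definitions gives
\begin{equation}\label{eq:rho}
\Exp\big[\rho_g\overline{\rho_f}\big]=\Exp_h\big\|g\cdot\overline{\T^hf}\big\|_{U^d}^{2^d},\qquad\|\rho_g\|_2^2=\|g\|_{U^{d+1}}^{2^{d+1}}.
\end{equation}
As a function of any one variable $t_i$, $\rho_g$ is the autocorrelation of a $1$-bounded function. Its Fourier coefficients in that variable therefore have $\ell^1$-norm at most $1$. Consequently those of $|\rho_f-\rho_g|^2$ have $\ell^1$-norm at most $4$.

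Put $\tau=\eta^{2^{d+1}}/2$ and $\lambda=\tau^2/(8d)$. By random sampling, there is a multiset $Y$ of $O(\lambda^{-2}\log N)$ elements of $G$ on which every nontrivial character has average of modulus at most $\lambda$. Replacing $G$ by $Y$ in one variable at a time gives
$$\Exp_{G^d}|\rho_f-\rho_g|^2\leq\Exp_{Y^d}|\rho_f-\rho_g|^2+4d\lambda.$$
Partition the unit disc into $O(\tau^{-2})$ cells of diameter at most $\tau/2$. Classify the $1$-bounded functions $g$ by the cells containing the values of $\rho_g$ on $Y^d$, and let $\mathcal N$ contain one function from each class. Then $\log|\mathcal N|\leq(2/\eta)^{O_d(1)}(\log N)^d$. Moreover, every $1$-bounded $g$ has a representative $f\in\mathcal N$ with $\|\rho_f-\rho_g\|_2\leq\tau$.

Suppose $\|g\|_{U^{d+1}}\geq\alpha\geq\eta$. By~\eqref{eq:rho}, its representative satisfies
$$\Exp_h\big\|g\cdot\overline{\T^hf}\big\|_{U^d}^{2^d}\geq\alpha^{2^{d+1}}-\tau\geq\alpha^{2^{d+1}}/2.$$
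So $\|g\cdot\overline{\T^hf}\|_{U^d}\geq\alpha^2/2$ for some $h$.

Let $\Psi'$ be the family given by the induction hypothesis with parameter $\eta^2/2$. Take $\Psi$ to consist of the functions $\overline{\T^hf}\cdot\psi$ with $h\in G$, $f\in\mathcal N$ and $\psi\in\Psi'$, together with their conjugates. Since $\omega_{d-1}(\alpha^2/2)=\omega_d(\alpha)$, this family has the required properties.
\end{proof}

\subsection{Equivalent properties and random sets}

We can now give the precise form of Theorem~\ref{thm:informal}. For its last part we use Mili\'cevi\'c's inverse theorem~\cite{Mil}, which is the following statement. Suppose $p>d$, and let $g:\F_p^n\to\C$ be $1$-bounded with $\|g\|_{U^{d+1}}\geq\alpha$. Then some polynomial $P$ of degree at most $d$ satisfies
\begin{equation}\label{eq:mil}
|\Exp g\,e_p(P)|\geq\exp\big(-C\log^C(4/\alpha)\big),\qquad C=C(p,d).
\end{equation}

\begin{thm}[Sparse Equivalence Theorem]\label{thm:equiv}
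Let $k,\ell\geq2d$, and let $A\subseteq G$ have density $\delta>0$. The following quantities are polynomially equivalent:
\begin{itemize}
\item[$(i)$] $\delta^{-1}\disc_d(\Gamma^{(k)}_A)$;
\item[$(ii)$] $\delta^{-1}\disc_d(\Gamma^{(\ell)}_A)$;
\item[$(iii)$] the maximum of $|\mathbb P(E\mid\Sigma\xbf\in A)-\mathbb P(E)|$, for uniform $\xbf\in G^k$, over all events
$$E=\big\{\Sigma\xbf_B\in A_B\text{ for all }B\subseteq[k]\text{ with }1\leq|B|\leq d\big\},\qquad A_B\subseteq G.$$
\end{itemize}
If $G=\F_p^n$ with $p>d$, consider also
\begin{itemize}
\item[$(iv)$] $\beta=\max_{\deg P\leq d}\big|\Exp_{a\in A}e_p(P(a))-\Exp_{a\in G}e_p(P(a))\big|$.
\end{itemize}
Then $\beta\leq D_{k,d}$. Conversely, if $D_{k,d}\geq\eps$ with $\eps\in(0,1)$, then $\beta\geq\exp(-C\log^C(4/\eps))$, where $C=C(p,k,d)$.
\end{thm}

\begin{proof}
By~\eqref{eq:compare} and Theorem~\ref{thm:edge}, both $(i)$ and $(ii)$ are polynomially equivalent to $D_{k,d}$. The indicator of an event in $(iii)$ is a product of order $d$, so $(iii)$ is at most $D_{k,d}$.

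For the converse, suppose $D_{k,d}\geq\eps$. Apply Theorem~\ref{thm:transfer} with the family of Lemma~\ref{lem:few}, for which $\eta\geq(\eps/2)^{O(1)}$. After grouping factors we get $1$-bounded functions $f_B$ on $G$ with
$$\Big|\Lambda\Big(\prod_{1\leq|B|\leq d}f_B(\Sigma\xbf_B)\Big)\Big|\geq\eta.$$
Decomposing each $f_B$ as in the proof of~\eqref{eq:compare} shows that $(iii)$ is at least $4^{-2^k}\eta$.

The bound $\beta\leq D_{k,d}$ is~\eqref{eq:poly}. For the last assertion, apply Theorem~\ref{thm:transfer} to the family of phases $e_p(P)$ with $\deg P\leq d$, taking $\omega$ from~\eqref{eq:mil}. This family is closed under products, so~\eqref{eq:transfer} gives $\beta\geq\eta$. A composition of boundedly many quasipolynomial bounds is quasipolynomial.
\end{proof}

\begin{remark}
The same proof makes $(iv)$ polynomially equivalent to the other quantities whenever the dense inverse theorem has polynomial bounds. This is the case for $d=2$ by~\cite{GGMT} and for $d=3$ by~\cite{GP}. For $\Z/N\Z$ with $N$ prime, Theorem~\ref{thm:transfer} applies to periodic nilsequences of degree $d$ and bounded complexity, by~\cite{GTZ,ManPer}.
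\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Apply Theorem~\ref{thm:transfer} with $\omega=\omega_d$, so that $\eta\geq(\eps/2)^{O(1)}$. Take $\Psi$ from Lemma~\ref{lem:few}, and note that it does not depend on $A$.

There are at most $(|\Psi|+1)^{2^R}$ products $\varphi=\psi_1\cdots\psi_r$ as in~\eqref{eq:transfer}. For each of them, Hoeffding's inequality for sampling without replacement gives
$$\mathbb P\big(|\Exp_A\varphi-\Exp_G\varphi|\geq\eta\big)\leq4\exp(-m\eta^2/4).$$
If $C$ is large enough, these probabilities sum to at most $1/N$. So with probability at least $1-1/N$ no product satisfies~\eqref{eq:transfer}, and then $D_{k,d}<\eps$. We conclude by~\eqref{eq:compare}.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

Fix $d\geq2$ and a prime $p>d$. Let $K=\F_{p^n}$, $G=K^*\times K$ and $A=\{(t,t):t\in K^*\}$. By Example~\ref{ex:diag}, \eqref{eq:compare} and~\eqref{eq:mono}, Theorem~\ref{thm:main}$(ii)$ follows from the next statement.

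\begin{prop}\label{prop:diag}
For this set, $D_{2d,d}\to0$ as $n\to\infty$.
\end{prop}

The proof has two ingredients. The obstructions on $G$ split into a multiplicative part and an additive part, and these two parts do not correlate on the diagonal.

\subsection{Obstructions on a product of groups}

When both factors have bounded exponent, splittings of the following kind appear in~\cite{CGS,JST}. We need a version in which one factor is arbitrary.

\begin{lem}\label{lem:coprime}
Let $G=G_1\times G_2$, where $G_2$ has exponent $p$ and $p\nmid|G_1|$. There is a function $\omega$, depending only on $p$ and $d$, such that the products $\psi_1(y)\psi_2(z)$ of $1$-bounded functions form an $(\omega,\eta)$-obstruction family of degree $d$ for every $\eta>0$.
\end{lem}

\begin{proof}
We write both groups additively. For a $1$-bounded $w$ on $G$, put $w_y=w(y,\cdot)\in L^2(G_2)$, and let $Q=\Exp_yw_yw_y^*$, an operator on $L^2(G_2)$. Define
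$$b(w)=\Exp_{s\in G_1,\,t\in G_2}\Exp_x\Delta_s\Delta_tw(x)=\Exp_{y,y'}|\langle w_{y'},w_y\rangle|^2=\Tr Q^2.$$
Keeping only the diagonal entries of $Q$ in the Fourier basis shows that $b(w)\geq\|w\|_{U^2}^4$. The main point is the following claim:
\begin{equation}\label{eq:claim}
\Exp_{h\in G}b(\Delta_hw)\geq\beta\quad\Longrightarrow\quad b(w)\geq\beta',
\end{equation}
where $\beta'>0$ depends only on $\beta$ and $p$.

Assume this for now, and let $\|g\|_{U^{d+1}}\geq\alpha$. Then
$$\Exp_{h_1,\dots,h_{d-1}}b\big(\Delta_{h_1}\cdots\Delta_{h_{d-1}}g\big)\geq\alpha^{2^{d+1}}.$$
Since $0\leq b\leq1$, averaging and~\eqref{eq:claim} let us remove the derivatives one at a time. This bounds $b(g)$ from below in terms of $\alpha$, $p$ and $d$. Now
$$b(g)=\Exp g(y,z)\overline{g(y,z')}\,\overline{g(y',z)}g(y',z'),$$
and fixing $y'$ and $z'$ gives the required correlation with a product.

To prove~\eqref{eq:claim}, put $\pi_s(\xi)=\Exp_y|\langle w_{y+s},\xi w_y\rangle|^2$ for $\xi\in\widehat{G_2}$. Then $\sum_\xi\pi_s(\xi)\leq1$ and $\Exp_x\Delta_s\Delta_tw(x)=\sum_\xi\pi_s(\xi)\xi(t)$. Hence
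$$\beta\leq\Exp_{s,t}\big|\Exp_x\Delta_s\Delta_tw(x)\big|^2=\Exp_s\sum_\xi\pi_s(\xi)^2\leq\Exp_s\max_\xi\pi_s(\xi).$$
So there are a set $\Omega\subseteq G_1$ of density at least $\beta/2$ and characters $\xi_s$ with $\pi_s(\xi_s)\geq\beta/2$ for all $s\in\Omega$.

We now follow an argument of Gowers~\cite{Gow}. Put $\phi_{z,z'}(y)=w(y,z)\overline{w(y,z')}$. Expanding the square in $\pi_s$ and applying~\eqref{eq:gcs} with $d=1$, we get
\begin{align*}
\beta^2/4&\leq\Exp_{z,z'}\Exp_{y,s}\Omega(s)\,\overline{\xi_s(z-z')}\,\phi_{z,z'}(y+s)\overline{\phi_{z,z'}(y)}\\
&\leq\Exp_{t\in G_2}\big\|s\mapsto\Omega(s)\xi_s(t)\big\|_{U^2(G_1)}.
\end{align*}
Raising this to the fourth power and using Jensen's inequality shows that the graph $X=\{(s,\xi_s):s\in\Omega\}$ contains at least $(\beta^2/4)^4|G_1|^3$ additive quadruples.

By the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality~\cite{TV}, there are $M=M(\beta,p)$ and $X'\subseteq X$ such that $|X'|\geq|G_1|/M$ and the $(p+1)$-fold sumset of $X'$ has size at most $M|G_1|$. This sumset contains $(s+ps',\xi_s)$ for all $(s,\xi_s),(s',\xi_{s'})\in X'$. Multiplication by $p$ is injective on $G_1$, so each character occurring in $X'$ accounts for at least $|X'|$ elements of the sumset. Thus at most $M^2$ characters occur in $X'$.

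Some character $\xi$ therefore equals $\xi_s$ for at least $|G_1|/M^3$ elements $s\in\Omega$. Let $Q_\xi$ be the conjugate of $Q$ by the unitary operator of multiplication by $\xi$. By Cauchy--Schwarz for the Hilbert--Schmidt norm,
$$\frac{\beta}{2M^3}\leq\Exp_s\pi_s(\xi)=\Tr(QQ_\xi)\leq\Tr Q^2=b(w).\qedhere$$
\end{proof}

\subsection{Polynomial phases are multiplicatively uniform}

We regard $K$ as the vector space $\F_p^n$, and degrees refer to this structure. For an $r$-linear form $T$ over $\F_p$, put $\bias(T)=\Exp e_p(T)\in[0,1]$. This is unchanged when $T$ is multiplied by a nonzero scalar. We use two known facts.
\begin{itemize}
\item For $r$-linear forms, $\bias(T+T')\geq\bias(T)\bias(T')$; this is due to Lovett~\cite{Lov}.
\item A subset of $\F_p^n$ of fixed positive density contains an affine line once $n$ is large; this follows from the density Hales--Jewett theorem~\cite{FK}.
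\end{itemize}

\begin{lem}\label{lem:sumprod}
Fix $s\geq1$. As $n\to\infty$,
$$\max_{\deg P\leq d}\big\|e_p(P)-\Exp_Ke_p(P)\big\|_{U^s(K^*)}\to0.$$
\end{lem}

\begin{proof}
We prove this for degree at most $r$, by induction on $r\leq d$. The case $r=0$ is trivial. Let $r\geq1$, let $\deg P\leq r$, and let $T$ be the $r$-linear form obtained by taking $r$ additive differences of $P$. Then
\begin{equation}\label{eq:bias}
|\Exp_Ke_p(P)|^{2^r}\leq\|e_p(P)\|_{U^r(K)}^{2^r}=\bias(T).
\end{equation}

We claim that for all $s\geq1$ and $\alpha>0$ there is $\beta>0$ such that, for all large $n$ and all such $P$,
\begin{equation}\label{eq:rank}
\|e_p(P)\|_{U^s(K^*)}\geq\alpha\quad\Longrightarrow\quad\bias(T)\geq\beta.
\end{equation}
For $s=1$ this follows from~\eqref{eq:bias}. Let $s\geq2$, and put $T^h(z_1,\dots,z_r)=T(hz_1,\dots,hz_r)$ for $h\in K$. The multiplicative derivative of $e_p(P)$ by $h$ is $e_p(P(hz)-P(z))$, and the form of this polynomial is $T^h-T$.

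By induction on $s$, we have $\bias(T^h-T)\geq\beta'$ for a set of $h\in K$ of density at least $\alpha'$, where $\alpha',\beta'>0$ do not depend on $n$. For large $n$ this set contains $h_0,h_0+h,\dots,h_0+rh$ for some $h\neq0$. By multilinearity,
$$\sum_{i=0}^r(-1)^{r-i}\binom ri\big(T^{h_0+ih}-T\big)=r!\,T^h.$$
Since $r<p$, we get $\bias(T)=\bias(T^h)\geq(\beta')^{r+1}$. This proves~\eqref{eq:rank}.

Now fix $\alpha>0$, and take $\beta\leq\alpha^{2^r}$ satisfying~\eqref{eq:rank}. If $\bias(T)<\beta$, then~\eqref{eq:bias} and~\eqref{eq:rank} show that the norm in the lemma is at most $2\alpha$. Otherwise we use the identity
$$e_p(P(z))=\bias(T)^{-1}\,\Exp_{h_1,\dots,h_r\in K}\,e_p\Big(P(z)-\tfrac1{r!}T(z+h_1,\dots,z+h_r)\Big).$$
The polynomials on the right have degree less than $r$ in $z$. By the triangle inequality and the induction on $r$, the norm in the lemma is then $\beta^{-1}o(1)$. As $\alpha$ was arbitrary, the result follows.
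\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diag}]
Suppose that $D_{2d,d}\geq\eps$ for some fixed $\eps\in(0,1)$ and infinitely many $n$. Apply Theorem~\ref{thm:transfer} with the family of Lemma~\ref{lem:coprime}. We obtain $\eta>0$, independent of $n$, and a function $V=V_1(y_1,\dots,y_{2d})V_2(z_1,\dots,z_{2d})$ with $|\Lambda(V)|\geq\eta$, where $V_1$ and $V_2$ are products of order $d$. Put
$$c_1(y)=\Exp_{y_1\cdots y_{2d}=y}V_1,\qquad c_2(z)=\Exp_{z_1+\dots+z_{2d}=z}V_2.$$
Then
$$\big|\Exp_{t\in K^*}c_1(t)c_2(t)-\Exp_{K^*}c_1\cdot\Exp_Kc_2\big|\geq\eta.$$

Let $f=(c_1-\Exp_{K^*}c_1)/2$ on $K^*$, and set $f(0)=0$. This function is $1$-bounded with mean zero, and $|\Exp_Kfc_2|\geq\eta/3$ for large $n$. By~\eqref{eq:gcs} in the group $K$, we have $\|f\|_{U^{d+1}(K)}\geq\eta/3$. By~\eqref{eq:mil}, there is then a polynomial $P$ of degree at most $d$ with $|\Exp_Kf\,e_p(P)|\geq\eta'$, where $\eta'>0$ does not depend on $n$.

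Put $\varphi=e_p(P)-\Exp_Ke_p(P)$. Since $f$ has mean zero and vanishes at $0$, we have $|\Exp_{K^*}f\varphi|\geq\eta'$. On the other hand, apply~\eqref{eq:gcs} in the group $K^*$, once to $V_1$ and once to a constant. This gives
$$|\Exp_{K^*}f\varphi|\leq\|\varphi\|_{U^{d+1}(K^*)},$$
which contradicts Lemma~\ref{lem:sumprod}.
\end{proof}

\end{document}
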